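# Quantum integrability of c-projectively equivalent metrics via holomorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schumm proved that the second-order operators attached to a pair of c-projectively equivalent Kähler metrics commute. We give a short, self-contained proof. The commutator of two such operators is a real vector field. On holomorphic functions the operators act as commuting holomorphic vector fields. The commutator therefore annihilates holomorphic coordinates, and so it is zero.

## 1. Introduction

Let $(M,g,J)$ be a Kähler manifold of complex dimension $n$ and arbitrary signature, with Levi-Civita connection $\nabla$ and Kähler form $\Omega=g(J\cdot,\cdot)$. All objects are smooth.

A field $K$ of endomorphisms of $TM$ is *Hermitian* if it is $g$-symmetric and commutes with $J$. Its trace $\operatorname{tr}_{\mathbb C}K$ and determinant $\det_{\mathbb C}K$, as a complex-linear map of $(TM,J)$, are then real. We attach to $K$ a function on $T^*M$ and, following Carter [Ca], a differential operator:
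$$
I_K=K^{ij}p_ip_j,\qquad \widehat K f=-\nabla_i(K^{ij}\nabla_j f).
$$

A Hermitian field $A$ is *c-compatible* with $(g,J)$ if
$$
\nabla_kA_{ij}=\lambda_ig_{jk}+\lambda_jg_{ik}+\bar\lambda_i\Omega_{jk}+\bar\lambda_j\Omega_{ik},\tag{1}
$$
where $\lambda=\frac14\operatorname{tr}_{\mathbb R}A$, $\lambda_i=\nabla_i\lambda$ and $\bar\lambda_i=J_i^j\lambda_j$. Every Kähler metric c-projectively equivalent to $g$ gives such an $A$; see [CEMN, §5]. For $t\in\mathbb R$ put
$$
P_t=\det\nolimits_{\mathbb C}(t-A),\qquad K_t=P_t\,(t-A)^{-1}.
$$
The function $P_t$ is written $\sqrt{\det(t\,\mathrm{Id}-A)}$ in [S]. The Hermitian field $K_t$ is the complex adjugate of $t-A$, so it is polynomial in $t$ and defined everywhere.

**Theorem A** (Schumm [S, Theorem 3]). *If $A$ is c-compatible with $(g,J)$, then $[\widehat K_s,\widehat K_t]=0$ for all $s,t\in\mathbb R$.*

### Previous work

Topalov [T] proved the classical statement $\{I_{K_s},I_{K_t}\}=0$; see also [CEMN, §5]. Apostolov, Calderbank and Gauduchon [ACG, Proposition 3] showed that the fields $J\operatorname{grad}P_t$ are commuting Killing fields. Matveev [M] proved the real projective analogue of Theorem A in all signatures, extending his Riemannian result with Topalov. In [M, §4.2] he observed that the $\widehat K_t$ commute with the Laplacian and asked whether they commute with each other.

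Schumm answered this question in [S] and in his thesis [S2]. His is the only earlier proof that I know of. It starts from Topalov's theorem and from the Duval–Valent formula [DV]. Together they express the commutator as the divergence of a skew tensor built from the curvature and from two derivatives of the $K_t$. He proves identities for the Hessian of $\lambda$ and for the curvature tensor, which remove the curvature terms. He then computes the remaining tensor, which does not vanish in general, and differentiates once more to show that its divergence is zero.

### What is new

The new idea is to find the commutator by applying it to holomorphic functions. This gives the following general formula, which to my knowledge is also new.

**Theorem B.** *Let $K,L$ be Hermitian Killing tensors on a Kähler manifold of any signature, with $\{I_K,I_L\}=0$. Put $Z_K=\operatorname{grad}\operatorname{tr}_{\mathbb C}K$ and $Z_L=\operatorname{grad}\operatorname{tr}_{\mathbb C}L$. Then*
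$$
[\widehat K,\widehat L]=[Z_K,Z_L]=-J\operatorname{grad}\,g(JZ_K,Z_L).
$$

For example, taking $L=\mathrm{Id}$ shows that the operator of every Hermitian Killing tensor commutes with the Laplacian.

Theorem B is proved in §2, and Theorem A is deduced in §3 from one first-derivative computation. The proof uses neither the Duval–Valent formula, nor Schumm's Hessian and curvature identities, nor local normal forms. Topalov's theorem is reproved in a few lines. No assumption is made on the eigenvalues or the Jordan type of $A$.

Section 4 is a complement, not needed for Theorem A. It recovers Schumm's extension to linear integrals and potentials. The method is specific to Kähler geometry, and we do not reprove Matveev's real projective theorem.

## 2. Hermitian Killing tensors

Extend all tensors complex-linearly to $TM\otimes\mathbb C=T'\oplus T''$, the sum of the $\pm\mathrm i$-eigenbundles of $J$. **The letters $X,Y$ always denote vectors in $T'$.** Indices $a,b,c,d$ refer to holomorphic coordinates $z^a$, and $i,j,k,l$ to real coordinates.

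We use only these textbook facts about Kähler metrics, valid in any signature:

- $T'$ and $T''$ are parallel and $g$-isotropic;
- the Christoffel symbols of mixed type vanish;
- the curvature has type $(1,1)$, so $\nabla_c\nabla_d=\nabla_d\nabla_c$ on tensors.

Let $K,L$ be Hermitian and let $v=X+\bar X$. Every covariant derivative of $L$ is $g$-symmetric and preserves $T'$ and $T''$. Hence
$$
g\big((\nabla_{Kv}L)v,v\big)=4\operatorname{Re}\,g\big((\nabla_{KX}L)X,\bar X\big).\tag{2}
$$
Taking $K=\mathrm{Id}$, we see that the Killing equation $g((\nabla_vL)v,v)=0$ is equivalent to
$$
(\nabla_XL)X=0\quad\text{for all }X\in T'.\tag{3}
$$
(To deduce (3), replace $X$ by $\mathrm iX$ to remove $\operatorname{Re}$, and treat $X$ and $\bar X$ as independent variables.)

The Poisson bracket at the covector $p=g(v,\cdot)$ is
$$
\{I_K,I_L\}=2\big(K^{ij}\partial_iL^{kl}-L^{ij}\partial_iK^{kl}\big)p_jp_kp_l
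=2g\big((\nabla_{Kv}L-\nabla_{Lv}K)v,v\big).\tag{4}
$$
The second equality is immediate in normal coordinates.

**Lemma 1.** *If $\{I_K,I_L\}=0$, then $C=[\widehat K,\widehat L]$ is a real vector field.*

*Proof.* The real operator $C$ has order at most three. Its third-order part is
$$
2(K^{ij}\partial_iL^{kl}-L^{ij}\partial_iK^{kl})\,\partial_j\partial_k\partial_l ,
$$
which vanishes by (4). Both $\widehat K$ and $\widehat L$ are formally self-adjoint for the volume density of $g$, so $C^*=-C$. An operator of order at most two has the same second-order part as its formal adjoint. Thus the second-order part of $C$ vanishes too. Finally, $C1=0$. ∎

**Lemma 2.** *If $K$ is a Hermitian Killing tensor, then the components $Z_K^a$ are holomorphic, and*
$$
\widehat K=-2K^{a\bar b}\partial_a\partial_{\bar b}+Z_K.\tag{5}
$$

*Proof.* Put $\kappa=\operatorname{tr}_{\mathbb C}K=K^a_a$. By (3), $\nabla_cK^a_b$ is skew in $b,c$. Contracting gives $\nabla_aK^a_b=-\nabla_b\kappa$. Together with its conjugate, this says $\nabla_iK^{ij}=-Z_K^j$. So $\widehat K=-K^{ij}\nabla_i\nabla_j+Z_K$. This is (5), because $K^{ij}$ has only components of mixed type.

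The tensor $\nabla_d\nabla_cK^a_b$ is symmetric in $d,c$ and skew in $c,b$. A cyclic shift of these three indices therefore changes its sign, and three shifts show that it is zero. Contracting $a$ with $b$ gives $\nabla_d\nabla_c\kappa=0$. Conjugating and raising an index gives $\partial_{\bar d}Z_K^a=0$. ∎

Lemma 1 is also visible in the formulas of [DV]. The first assertion of Lemma 2 belongs to the known theory of Hermitian Killing tensors; compare [CEMN, §5].

**Proof of Theorem B.** Let $h$ be a local holomorphic function. By Lemma 2, $\widehat Lh=Z_Lh$, and this function is again holomorphic. Hence $\widehat K\widehat Lh=Z_KZ_Lh$. Exchanging $K$ and $L$ and subtracting, we get
$$
[\widehat K,\widehat L]\,h=[Z_K,Z_L]\,h .
$$
By Lemma 1 both commutators are real vector fields. They agree on the coordinates $z^a$, hence also on the $\bar z^a$, so they are equal.

For the second equality, note that $\nabla Z_K$ and $\nabla Z_L$ are $g$-symmetric, being Hessians, and commute with $J$ by Lemma 2. So for every vector $v$,
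$$
\begin{aligned}
v\big(g(JZ_K,Z_L)\big)&=g(J\nabla_vZ_K,Z_L)+g(JZ_K,\nabla_vZ_L)\\
&=g\big(v,\,-J\nabla_{Z_L}Z_K+J\nabla_{Z_K}Z_L\big).
\end{aligned}
$$
Thus $\operatorname{grad}g(JZ_K,Z_L)=J[Z_K,Z_L]$. ∎

## 3. Proof of Theorem A

Put $\sigma=\operatorname{tr}_{\mathbb C}A=2\lambda$, $\theta=d\sigma$ and $\Lambda=\operatorname{grad}\sigma$. Contract (1) with $X^kY^i$. The second and fourth terms vanish because $T'$ is isotropic. The third equals the first, because $\bar\lambda_iY^i=\mathrm i\,d\lambda(Y)$ and $\Omega_{jk}X^k=-\mathrm i\,g_{jk}X^k$. Therefore
$$
(\nabla_XA)Y=\theta(Y)X.\tag{6}
$$

We check three properties of the family $K_t$ at an arbitrary point of $M$. Each is a polynomial identity in $s,t$. We may therefore assume that $s\ne t$ and that neither is an eigenvalue of $A$ at that point.

Put $R_t=(t-A)^{-1}$. Jacobi's formula and (6) give
$$
dP_t(X)=-P_t\operatorname{tr}\big(R_t\nabla_XA|_{T'}\big)=-P_t\,\theta(R_tX).
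$$
Together with its conjugate, this says
$$
\operatorname{grad}P_t=-K_t\Lambda.\tag{7}
$$
Also $(\nabla_XR_t)Y=R_t(\nabla_XA)R_tY=\theta(R_tY)R_tX$. The product rule for $K_t=P_tR_t$ now yields
$$
(\nabla_XK_t)Y=P_t\,B(R_tX,R_tY),\qquad\text{where } B(X,Y)=\theta(Y)X-\theta(X)Y.\tag{8}
$$

**(i) Each $K_t$ is Killing.** The map $B$ is skew, so (8) gives (3).

**(ii) $\{I_{K_s},I_{K_t}\}=0$.** By (8) and the resolvent identity $(t-s)R_tR_s=R_s-R_t$,
$$
(\nabla_{K_sX}K_t)X
=\frac{P_sP_t\,B(R_sX-R_tX,\,R_tX)}{t-s}
=\frac{B(K_sX,K_tX)}{t-s}.
$$
The right side is symmetric in $s,t$. Now apply (2) and (4).

**(iii) $g(JZ_{K_s},Z_{K_t})=0$.** The Hermitian fields $K_s$ and $K_t$ commute, so $JK_tK_s$ is $g$-skew. By (7),
$$
g(J\operatorname{grad}P_s,\operatorname{grad}P_t)=g(JK_tK_s\Lambda,\Lambda)=0.
$$
Differentiate in $s$ and in $t$, and use Jacobi's formula $\partial_tP_t=\operatorname{tr}_{\mathbb C}K_t$.

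By (i) and (ii), Theorem B applies to $K_s$ and $K_t$. By (iii), it gives $[\widehat K_s,\widehat K_t]=0$. This proves Theorem A. ∎

## 4. Complement: linear integrals and potentials

Here we assume $n\ge2$, as is usual in c-projective geometry. Put
$$
V_t=J\operatorname{grad}P_t,\qquad
\widehat V_t=\tfrac{\mathrm i}2\big(V_t^j\nabla_j+\nabla_j\circ V_t^j\big).
$$

**Proposition C.** *For all $s,t$, we have $[\widehat V_t,\widehat V_s]=[\widehat V_t,\widehat K_s]=0$.*

*Proof.* It suffices to show that $V_t$ preserves $g$, $J$ and $A$. Then $\widehat V_t=\mathrm iV_t$, and the local flow of $V_t$ preserves $V_s$ and $\widehat K_s$. We follow [ACG, Proposition 3].

By Lemma 2, the Hessian of
$$
\operatorname{tr}_{\mathbb C}K_t=nt^{n-1}-(n-1)\sigma t^{n-2}+\cdots
$$
vanishes on $T'\times T'$ for all $t$. Hence so does $\nabla\theta$. Since $\theta\circ B=0$, equations (7) and (8) give
$$
\nabla^2P_t(X,Y)=-(\nabla_X\theta)(K_tY)-\theta\big((\nabla_XK_t)Y\big)=0.\tag{9}
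$$
So $\nabla V_t$ is $g$-skew and commutes with $J$, which means that $V_t$ preserves $g$ and $J$. It also preserves $\sigma$, because $V_t\sigma=-g(JK_t\Lambda,\Lambda)=0$.

By (6), $(\nabla_X(A+\sigma))Y$ is symmetric in $X,Y$. Thus the real $(1,1)$-form $\Phi=g(J(A+\sigma)\cdot,\cdot)$ satisfies $\partial\Phi=0$, and so is closed. Equation (7) gives
$$
dP_t\circ(t-A)=-P_t\,\theta,\tag{10}
$$
and hence $\iota_{V_t}\Phi=-dP_t\circ(A+\sigma)=-d\big((t+\sigma)P_t\big)$. By Cartan's formula $V_t$ preserves $\Phi$, and therefore $A$. ∎

To describe the potentials, work locally on the dense open set where the number of distinct eigenvalues of $A$ is locally constant. There $P_t=\prod_\alpha(t-\rho_\alpha)^{m_\alpha}$, with smooth, distinct, possibly complex $\rho_\alpha$. Let $f_\alpha$ be functions with
$$
df_\alpha\circ A=\rho_\alpha\,df_\alpha,\qquad df_\alpha\wedge d\rho_\alpha=0.
$$
Schumm's potentials are
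$$
U_t=\sum_\alpha\frac{P_t\,u_\alpha}{t-\rho_\alpha},\qquad
u_\alpha=\frac{f_\alpha}{\prod_{\beta\ne\alpha}(\rho_\alpha-\rho_\beta)^{m_\beta}}.
$$

**Proposition D.** *For all $s,t$, we have $[\widehat K_s+U_s,\widehat K_t+U_t]=[\widehat V_s,\widehat K_t+U_t]=0$.*

By continuity, these identities persist wherever the $U_t$ extend smoothly. Propositions C and D together are [S, Theorem 5].

*Proof.* We first derive two known facts [BMR, Lemma 2.2]:
$$
d\rho_\alpha\circ A=\rho_\alpha\,d\rho_\alpha,\qquad (m_\alpha-1)\,d\rho_\alpha=0.
$$
For the first, divide (10) by $P_t$ and take the residue at $t=\rho_\alpha$. For the second, note that the coefficient of $(t-\rho_\alpha)^{-2}$ in $P_t^{-1}\nabla^2P_t$ is $m_\alpha(m_\alpha-1)\,d\rho_\alpha\otimes d\rho_\alpha$. By (9) and its conjugate, this vanishes on $T'\times T'$ and on $T''\times T''$.

Since $\theta=\sum_\beta m_\beta\,d\rho_\beta$, differentiating $u_\alpha$ now gives
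$$
du_\alpha\circ(\rho_\alpha-A)=u_\alpha\sum_{\beta\ne\alpha}m_\beta\,d\rho_\beta=u_\alpha(\theta-d\rho_\alpha).
$$
Combining this with (10),
$$
d\Big(\frac{P_tu_\alpha}{t-\rho_\alpha}\Big)\circ(t-A)
=\frac{P_t}{t-\rho_\alpha}\Big(du_\alpha\circ(t-A)-u_\alpha(\theta-d\rho_\alpha)\Big)
=P_t\,du_\alpha .
$$
Thus $\operatorname{grad}U_t=K_t\operatorname{grad}\sum_\alpha u_\alpha$, and so $W=K_s\operatorname{grad}U_t-K_t\operatorname{grad}U_s$ is zero. By Theorem A and the product rule,
$$
[\widehat K_s+U_s,\widehat K_t+U_t]=-2W-\operatorname{div}W=0.
$$

By Proposition C, it remains to show that $V_sU_t=0$. The field $V_s$ preserves $A$, hence every $\rho_\alpha$. It is also a linear combination of the vectors $J\operatorname{grad}\rho_\beta\in\ker(A-\rho_\beta)$. The form $df_\alpha$ annihilates each of these: for $\beta\ne\alpha$ because $df_\alpha\circ A=\rho_\alpha\,df_\alpha$, and for $\beta=\alpha$ because $df_\alpha\wedge d\rho_\alpha=0$. So $V_sf_\alpha=0$ for all $\alpha$, and $V_sU_t=0$. ∎
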